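\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\eps}{\varepsilon}
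\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1}: #2\par\smallskip\noindent}

\title{\bf Wild Class Field Theory for Singular Varieties\\ over Algebraically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a separated scheme of finite type over $k$, with arbitrary singularities. We show that algebraic singular homology with modulus describes the whole abelianized fundamental group of $X$, wild part included, and the \'etale cohomology of $X$ in every degree.

Choose a compactification $\bar X$ and an effective Cartier divisor $D$ with support $\bar X\smallsetminus X$. In the Suslin complex $\Cor(\Delta^\bullet,X)$, keep those integral $W\subset\Delta^n\times X$ for which $D$ is bounded by the hyperplane at infinity of $\PP^n\supset\Delta^n$ on the normalization of the closure of $W$ in $\PP^n\times\bar X$. Let $H_n^S(\bar X,D;\Z/m)$ be the mod $m$ homology of the resulting subcomplex, and put
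\[
\HH_n(X,\Z/m)=\varprojlim_N H_n^S(\bar X,ND;\Z/m).
\]
This group is independent of the choices. For proper $X$ it is the Suslin homology $H_n^S(X,\Z/m)$. We write $A^*=\Hom(A,\Q/\Z)$, and $\pi_0,\pi_1$ for Serre's homotopy groups of a pro-algebraic group \cite{Se1}.

\begin{theorem}\label{main}
For all $m\ge1$ and $n\ge0$, the group $\HH_n(X,\Z/m)$ is in a natural way a pro-algebraic group, and there is a natural exact sequence
\[
0\to\pi_0\HH_n(X,\Z/m)\to H^n_\et(X,\Z/m)^*\to\pi_1\HH_{n-1}(X,\Z/m)\to0 .
\]
In particular, $\pi_1^\ab(X)/m$ is an extension of $\pi_1\HH_0(X,\Z/m)$ by $\pi_0\HH_1(X,\Z/m)$.
\end{theorem}

No form of resolution of singularities is assumed. The $p$-part comes from a complete computation of the homology groups. Let $\D=W_s(k)[F,F^{-1}]$ be the skew Laurent ring in the Frobenius.

\begin{theorem}\label{witt}
For all $s\ge1$ and $n\geq 0$ there is a natural isomorphism of pro-abelian groups
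\[
\{H_n^S(\bar X,ND;\Z/p^s)\}_N\ \xrightarrow{\ \sim\ }\ \{\Hom_\D(M,W_s(k))\}_M ,
\]
where $M$ runs through the finitely generated $\D$-submodules of $H^n(X,W_s\cO_X^\perf)$.
\end{theorem}

For $p\nmid m$ the modulus plays no role, and Theorem~\ref{main} is the theorem of Suslin and Voevodsky \cite{SV}. For general $m$, Geisser and Schmidt \cite{GS} construct a surjection
\[
\rec_X:H_1^S(X,\Z/m)\longrightarrow\pi_1^{t,\ab}(X)/m
\]
onto the tame quotient. They prove that it is bijective if resolution of singularities holds in dimension $\le\dim X+1$. H\"ubner and Schmidt \cite{HS} construct a comparison map in all degrees, again for tame cohomology and under resolution. Theorem~\ref{main} is free of the restriction to tame coverings, of the restriction to degree one, and of the hypothesis on resolution. For proper $X$ it says $H_n^S(X,\Z/m)\cong H^n_\et(X,\Z/m)^*$, and in the last section we deduce that $\rec_X$ is bijective for every $X$.

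For affine $X$, Theorem~\ref{witt} gives $\HH_n(X,\Z/p^s)=0$ for $n>0$, so that $\pi_1^\ab(X)/p^s\cong\pi_1\HH_0(X,\Z/p^s)$. For smooth curves, Suslin homology with modulus was computed by R\"ulling and Yamazaki \cite{RY}, and one recovers Serre's description of $\pi_1^\ab$ by generalized Jacobians \cite[\S5.2]{Se2}. In higher dimension, wild class field theory was developed for smooth varieties over finite fields by Kerz and Saito \cite{KS}, using zero-cycles, and by Jannsen, Saito and Zhao \cite{JSZ}, using de Rham--Witt sheaves. As they do, we pass to the limit over the modulus. We make no assertion for a single divisor $D$.

\medskip
The pairing behind Theorem~\ref{witt} is modelled on topology. To pair a singular cycle with a \v Cech cocycle, one subdivides the cycle until each simplex lies in a member of the covering, and then evaluates. We prove a theorem on small simplices for correspondences with modulus (Theorem~\ref{small}). It is a modulus analogue of Voevodsky's acyclicity theorem \cite[Thm.~13.12]{MVW}. Subdivision worsens the modulus, but only by a factor that depends on the degree $n$ alone.

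From this we derive blow-up sequences mod $p$. The toric modifications of simplices used there go back to Bloch \cite{Bl}, and the birational invariance used there was proved without modulus and under resolution in \cite{Ge2} and \cite[Prop.~6.2]{GS}. We then show that the failure of Theorem~\ref{witt} is a birational invariant of smooth varieties. Inseparable local uniformization \cite{Te} moves a hypothetical failure to a proper scheme. There it is excluded by Suslin rigidity and Geisser's duality theorem \cite{Ge1}.

\section{Weights and finite correspondences}

Unless stated otherwise, schemes are separated and of finite type over $k$. A \emph{valuation of $X$} is a valuation $v$ of arbitrary rank on the residue field of a point of $X$, trivial on $k$ and written additively. Given a morphism from $X$ to a proper scheme $P$ and a closed subscheme $A\subset P$, let $v(A)$ be the least value of $v$ on the ideal of $A$ at the centre of $v$.

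A \emph{weight} on $X$ is a function $h(v)=q\,v(D)$, where $q\in\Q_{>0}$ and $D$ is a closed subscheme of a compactification $\bar X$, disjoint from $X$. It is \emph{proper} if $D$ has support $\bar X\smallsetminus X$. After a blow-up $D$ is Cartier. Sums, maxima and pull-backs of weights are weights. On $\A^n\cong\Delta^n$ the hyperplane at infinity defines the proper weight $\delta=\delta(x)=\max(0,-v(x_1),\dots,-v(x_n))$.

\begin{lemma}\label{loj}
Let $h,h'$ be weights on $X$, let $X\to P$ be a morphism to a proper scheme, and let $\Sigma\subset P$ be closed. If $h'\le h$ at all valuations with centre outside $\Sigma$, then $h'\le h+Mv(\Sigma)$ for large $M$.
\end{lemma}

\begin{proof}
We may assume that $X$ is normal, connected and not mapped into $\Sigma$. On a suitable normal compactification all three terms are given by $\Q$-Cartier divisors. It remains to compare finitely many multiplicities.
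\end{proof}

In particular, every weight is bounded by a multiple of any proper weight. We often use the following result of Raynaud and Gruson \cite[Cor.~5.7.10]{RG}.
\begin{itemize}
\item[(RG)] If $W\to\bar T$ is proper with fibres of dimension $\le e$ over a dense open $T$, then, after a blow-up of $\bar T$ with centre outside $T$, all fibres of the closure of $W_T$ have dimension $\le e$.
\end{itemize}

A \emph{test pair} $(T,h_T)$ is a smooth scheme with a proper weight. A finite correspondence from $T$ to $(X,h)$ is \emph{admissible} if $h\le h_T$ at all valuations of its support. Admissible correspondences compose. By a \emph{presheaf} we mean an additive presheaf on test pairs and admissible correspondences. For a ring $\Lambda$ and any $(X,h)$, admissible correspondences with coefficients in $\Lambda$ form a presheaf $\Lambda[X,h]$.

For a presheaf $\cF$ and $\eps\in\Q_{>0}$, let $C^\eps_\bullet(\cF)$ be the normalized complex of $\cF(\Delta^\bullet,\eps\delta)$, with homology $H_n^\eps(\cF)$. There are transition maps $C^\eps_\bullet\to C^{\eps'}_\bullet$ for $\eps\le\eps'$. We put $C_\bullet(X,h)=C^1_\bullet(\Z[X,h])$. Thus $C_\bullet(X,0)$ is the Suslin complex, and
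\[
H_n^S(\bar X,ND;\Z/m)=H_n^{1/N}(\Z/m[X,v(D)]).
\]
Products carry the maximum of the weights. A product of simplices is triangulated by affine linear maps, which are admissible. Hence shuffle products of chains are defined, and admissible homotopies induce chain homotopies. We write $\iota_n$ for the identity chain of $\Delta^n$.

\begin{remark}
The complex of \cite{RY} uses cubes $\A^b$ with the sum of the $b$ coordinate weights. It gives the same pro-groups. Indeed, sum and maximum differ by a factor at most $b$. Moreover, the contraction $x\mapsto tx$ of an affine space costs a factor $2$, so both edge maps of the double complex formed with $\Delta^a\times\A^b$ are pro-quasi-isomorphisms as $\eps\to0$.
\end{remark}

The following covers and squares are variants of those in \cite{KMSY,Mi}. Let $\bar U\to\bar X$ be a Nisnevich cover of a compactification of $X$, let $U$ be the preimage of $X$, and let $\Sigma$ be the boundary of a compactification of $\bar U$. For $M>0$ we call $(U,h+Mv(\Sigma))$ a \emph{cover} of $(X,h)$. A presheaf is \emph{locally zero} if each of its sections vanishes on some cover.

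We check local vanishing as follows. Fix a compactification $\bar T$ of a test pair, and let $\bar T_{(t)}$ be its henselization at a point $t$. Call a correspondence over $T\times_{\bar T}\bar T_{(t)}$ admissible if the inequality holds at the valuations having a centre on $\bar T_{(t)}$. This is an inequality of divisors on a scheme proper over $\bar T_{(t)}$, so it spreads to a Nisnevich neighbourhood of $t$. By Lemma~\ref{loj} it gives admissibility on that neighbourhood for large $M$. It therefore suffices to work over the schemes $\bar T_{(t)}$. By (RG) we may choose $\bar T$ such that finitely many given correspondences have finite closures in $\bar T\times\bar X$. Over $\bar T_{(t)}$ these closures are sums of henselian local schemes.

\begin{lemma}\label{cech}
Let $U_\bullet$ be the \v Cech nerve of a cover of $(X,h)$, with the maximum weights. Then the augmented complex $\Z[U_\bullet]\to\Z[X,h]$ has locally zero homology.
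\end{lemma}

\begin{proof}
Let $\beta$ be a cycle of this complex over $T$, and let $\bar W\subset\bar T\times\bar X$ be the closure of the image of its support. We may assume that $\bar W$ is finite over $\bar T$. Over $\bar T_{(t)}$ the map $\bar W\to\bar X$ has a lift $\sigma$ to $\bar U$. Then $(\sigma,\mathrm{id})_*\beta$ has boundary $\beta$. It is admissible, because the weight of $U$ equals $h$ at valuations centred on $\bar U$.
\end{proof}

\begin{definition}
A \emph{square} consists of a finite morphism $\pi:\bar X'\to\bar X$ of proper schemes, a closed subscheme $Z\subset\bar X$, and disjoint closed subschemes $A,B\subset\bar X'$. We require that $\pi$ is \'etale outside $B$, that it maps $A$ isomorphically onto $Z$, and that $\pi^{-1}(Z)\subset A\sqcup B$ as schemes.
\end{definition}

Thus $v(Z)=v(A)$ for valuations of $\bar X'$ centred outside $B$, and $v(Z)\le v(B)$ for the others.

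\begin{lemma}\label{extend}
Let $O$ be normal and connected, and let $O'\to O$ be \'etale and an isomorphism over a reduced closed subscheme $Z_0$. Then there is a square in which $\bar X$ is a normal compactification of $O$ dominating a given one, $\bar X'$ is normal with all components dominating $\bar X$, $Z$ is the closure of $Z_0$, and $O'=\pi^{-1}(O)\smallsetminus B$.
\end{lemma}

\begin{proof}
The normalization $\tilde O$ of $O$ in $O'$ contains $O'$ as an open subscheme. The preimage $A_0$ of $Z_0$ in $O'$ and $B_0=\tilde O\smallsetminus O'$ are disjoint and closed in $\tilde O$. Choose a compactification $\bar X'$ of $\tilde O$ in which their closures $A$ and $\bar B_0$ are disjoint. By (RG) and normalization we may assume that $\bar X'$ is normal and finite over a normal $\bar X$ as required. By going-down, $\pi^{-1}(Z)\subset A\cup\bar B_0$ as sets.

Over the henselization of $\bar X$ at a closed point $z\in Z$, the scheme $\bar X'$ splits into local pieces, each of them surjective. The pieces with closed point in $A$ miss $\bar B_0$. Hence together they have just one geometric point over a generization of $z$ in $Z_0$, and $\pi$ is \'etale there. So there is exactly one such piece, and it has degree one. By normality it is an isomorphism. Thus $\pi$ is \'etale along $A$ and $A\cong Z$. Let $B$ be a sufficiently thick scheme structure on the union of $\bar B_0$ and the locus where $\pi$ is not \'etale.
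\end{proof}

\begin{lemma}\label{excision}
Given a square and an open $X\subset\bar X$, put $X'=\pi^{-1}(X)\smallsetminus B$, $X_1=X\smallsetminus Z$ and $X_1'=X'\smallsetminus A$. Let $h,h',h_1,h_1'$ be weights on these schemes for which the four natural maps are admissible. Assume that $h_1=h$ at valuations centred outside $Z$, that $h_1'=h'$ outside $A$, and that $h'=h$ and $h'_1=h_1$ outside $B$. Then
\[
\Lambda[X',h']/\Lambda[X_1',h_1']\longrightarrow\Lambda[X,h]/\Lambda[X_1,h_1]
\]
has locally zero kernel and cokernel.
\end{lemma}

\begin{proof}
We work over $\bar T_{(t)}$ with integral cycles whose closures are finite, hence local. The right side has a basis of cycles in $\Lambda[X,h]$ that do not lie in $\Lambda[X_1,h_1]$, and likewise the left side. The closed point of a basis element lies in $Z$ on the right, and in $A$ on the left. A henselian local scheme with closed point in $Z$ has a unique lift to $\bar X'$ with closed point in $A$. This lift misses $B$, so the weights agree on it. Hence $\pi$ induces a bijection of the bases.
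\end{proof}

\section{Small simplices}

\begin{theorem}\label{small}
For every $n$ there is a constant $c$ such that $H_n^\eps(\cF)\to H_n^{c\eps}(\cF)$ is zero for all $\eps$ and all locally zero presheaves $\cF$.
\end{theorem}

Suppose the theorem holds in degrees $\le n$, and let $K$ be a complex in degrees $\ge0$ with locally zero homology. The spectral sequence $H^\eps_a(H_bK)\Rightarrow H^\eps_{a+b}(K)$ shows that the same assertion holds for $H_n^\eps(K)$, with a larger constant that still depends only on $n$.

The next lemma replaces partitions of unity. Its proof is the contraction argument of \cite[\S6.7]{BLR}.

\begin{lemma}\label{runge}
Let $S$ be a noetherian henselian local scheme, and let $\cY\to S$ be proper with fibres of dimension $\le1$ and with $\cY$ reduced. Let $A,B\subset\cY$ be disjoint closed subsets. Then there is a closed subset $E$ disjoint from $A\cup B$, and a regular function on $\cY\smallsetminus E$ that is $1$ on $A$ and $0$ on $B$.
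\end{lemma}

\begin{proof}
On each one-dimensional component of the closed fibre not contained in $A\cup B$, choose a closed point outside $A\cup B$ and outside the other components. Choose a local non-zero-divisor that vanishes at this point but not on the component. As $S$ is henselian, it cuts out a local Cartier divisor of $\cY$ that is finite over $S$. Let $E$ be the sum of these divisors.

The maps $H^1(\cO((i-1)E))\to H^1(\cO(iE))$ are surjective, hence bijective for large $i$. So some section of $\cO(iE)$ has no zero on $E$. It defines a proper morphism $\cY\smallsetminus E\to\A^1_S$. Consider its Stein factorization $q$ through an affine scheme. A fibre of $q$ above the closed point of $S$ is a point or a connected subset of $A\cup B$, so it cannot meet both $A$ and $B$. Since $A$ and $B$ are proper over $S$, the closed sets $q(A)$ and $q(B)$ are disjoint. The Chinese remainder theorem gives the function.
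\end{proof}

\begin{proposition}\label{onesquare}
Let $n\ge1$ and assume Theorem~\ref{small} in degrees $<n$. Then there is a constant $c$, depending only on $n$, with the following property. Take a square as in Lemma~\ref{extend}, a smooth open $X\subset\bar X$ with a proper weight $h$, and $M>0$. Let $\cG$ be a quotient of $\Z[X,h]$ in which the images of
\[
\Z[X\smallsetminus Z,\,h+Mv(Z)]\quad\text{and}\quad\Z[\pi^{-1}(X)\smallsetminus B,\,h+Mv(B)]
\]
vanish. Then $H_n^\eps(\cG)\to H_n^{c\eps}(\cG)$ is zero for all $\eps$.
\end{proposition}

\begin{proof}
Rescaling all weights, we may assume $\eps=1$. Represent a class by $z\in\Cor(\Delta^n,X)$ such that $h\le\delta$ on $z$ and all faces of $z$ vanish in $\cG$. We identify $\Delta=\Delta^n$ with $\A^n$, taking a vertex as the origin. Then $z(0)=0$ in $\cG$.

\step{1}{A family of curves.}
Let $\bar W\subset\PP^n\times\bar X$ be the closure of the support of $z$. It is finite over $\PP^n$ outside codimension two. Choose $u\in k^n\smallsetminus0$ such that its fibre over the point $[u]$ at infinity is finite. We add to $B$ the finitely many points of $\bar X'\smallsetminus A$ above this fibre, which only weakens the hypothesis on $\cG$. The homotopy
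\[
\eta(x,\lambda)=\lambda x+\lambda(\lambda-1)u
\]
extends to a morphism $\Delta\times\PP^1\to\PP^n$ sending $\lambda=\infty$ to $[u]$. Let $Y$ be the reduced pull-back of $\bar W$, and put $Y'=(Y\times_{\bar X}\bar X')_{\rm red}$. Both are finite over $\Delta\times\PP^1$. We have $\delta(\eta)\le2\max(\delta(x),\delta(\lambda))$. If $\delta(\lambda)>\delta(x)$, then $\eta(x,\lambda)$ has centre $[u]$, so such a valuation of $Y'$ is centred in $A\cup B$.

For $T$ smooth over $\Delta$, let $G(T)$ be the group of germs of regular functions on $Y_T$ along $\lambda=\infty$ that take the value $1$ there. Such an $f$ is a unit outside a closed subset that is finite over $T$. Intersecting its divisor with the cycle $z\circ\eta$ therefore defines a homomorphism
\[
\Div:G(T)\longrightarrow\Cor(T,X).
\]
It commutes with \'etale pull-back, and with restriction to divisors smooth over $\Delta$ \cite[Thm.~2.4]{Fu}. Using the pull-back of $z$ to $\pi^{-1}(X)$ we define $\Div':G'(T)\to\Cor(T,\pi^{-1}(X))$ on $Y'$ in the same way.

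Since $\bar X$ is normal, there is a norm $\Nm:G'\to G$. At a geometric point it is the product over the fibre cycle of $\pi$. It is regular because the norm of $\sum x_ib_i$, for $b_i\in\pi_*\cO_{\bar X'}$ and indeterminates $x_i$, lies in $\cO_{\bar X}[x_i]$. By \cite[Prop.~1.4]{Fu} we have $\Div\circ\Nm=\pi_*\circ\Div'$.

\step{2}{Local functions at which to cut the interval.}
By (RG) there is a compactification $\bar\Delta$ such that the closure of $Y$ in $\bar\Delta\times\PP^1\times\bar X$ has fibres of dimension $\le1$, and the closures of its subsets $\lambda=0$ and $\lambda=1$ are finite over $\bar\Delta$. We may assume that $\bar\Delta$ dominates $\PP^n$. Let $\cY$, $Y_0$, $Y_1$ be the reduced pull-backs of these three closures along $\pi$. We also write $A,B$ for their preimages in $\cY$.

Over a henselization of $\bar\Delta$, add to $A$ the connected components of $Y_1$ that meet $A$, and add to $B$ those of $Y_0$ that meet $B$. This does not change the closed fibres, so the two sets remain disjoint, and Lemma~\ref{runge} applies. Spreading out, we obtain a Nisnevich cover $\bar V\to\bar\Delta$ and a function $\psi$ on a neighbourhood of $A\cup B$ in $\cY_{\bar V}$. It vanishes on $B$ and on $Y_0$ near $B$, while $1-\psi$ vanishes on $A$ and on $Y_1$ near $A$. Let $V$ be the preimage of $\Delta$.

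Replace $\psi$ by $\psi^q$ for a large power $q$ of $p$. We claim that the following then holds for all valuations $w$ of $Y'_V\smallsetminus\{\lambda=0,1,\infty\}$ having a centre on $\bar V$:
\begin{equation}\label{psi}
\begin{array}{ll}
w(\psi)\ge0&\text{if }\delta(\lambda)>\delta(x),\\
w(\psi/\lambda)\ge3Mw(B)&\text{if }Mw(B)>\delta(x),\\
w((1-\psi)/(\lambda-1))\ge3Mw(A)&\text{if }Mw(A)>\delta(x).
\end{array}
\end{equation}
The first line follows from Step 1. For the second, note that the subscheme $\lambda=0$ of $\cY$ is supported on $Y_0$ and on the fibres over $\bar\Delta\smallsetminus\Delta$. So there is a constant $a$ such that, for the original $\psi$ and all $w$ centred in $B$,
\[
w(B)\le a\,w(\psi),\qquad w(Y_0)\le a\,w(\psi),\qquad w(\lambda)\le a\,(w(Y_0)+\delta(x)).
\]
If $Mw(B)>\delta(x)$, then $w(\lambda)\le a^2(1+M)w(\psi)$. Hence $q\ge a^2(1+M)+3Ma$ suffices. The third line is symmetric, since $1-\psi^q=(1-\psi)^q$.

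\step{3}{A homotopy to small chains.}
Let $V_\bullet$ be the \v Cech nerve of $V\to\Delta$. On $V_j$ we have the pull-backs $\psi_0,\dots,\psi_j$ of $\psi$. Let $\tau_0,\dots,\tau_j$ be the coordinates of $\Delta^j$ and $t,\sigma$ those of $\A^2$. Over $V_j\times\Delta^j\times\A^2$ put
\begin{gather*}
g=1-1/\lambda,\qquad g'=1-\textstyle\sum_i\tau_i\psi_i/\lambda,\\
f_0=1+t(g-1),\qquad f'=1+t(g'-1),\qquad f_1=1+t(g/\Nm g'-1),\\
\theta=(1-\sigma)f_0+\sigma\Nm(f')f_1,\qquad\Theta_j=\Div\theta .
\end{gather*}
Here $g',f'$ lie in $G'$ and the other functions lie in $G$. The $\Theta_j$ are compatible with the face maps of $V_\bullet$ and $\Delta^\bullet$. Their restrictions to the four sides of the $(t,\sigma)$-square are
\begin{equation}\label{sides}
\begin{array}{llll}
t=0:&0,\qquad&\sigma=0:&z(\eta(x,t))-z(0),\\
t=1:&z(x)-z(0),\qquad&\sigma=1:&\pi_*\Div'f'+\Div f_1 .
\end{array}
\end{equation}

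Put $\gamma=\max(\delta(x),\delta(\tau),\delta(t),\delta(\sigma))$. Let $w$ be a valuation of the function field of a component of one of the cycles being intersected, with a centre on $\bar V_j$. Extend it to an algebraic closure. We obtain three estimates from \eqref{psi}.
\begin{itemize}
\item If $\delta(\lambda)>3\gamma$, then $w(g'-1)\ge\delta(\lambda)-\gamma$ at all points of the fibre of $\pi$. Hence $w(f'-1)$, $w(f_1-1)$ and $w(\theta-1)$ are positive.
\item If $Mw(B)>\gamma$, then $w(g'-1)>2\gamma$. Hence $w(f'-1)>0$.
\item Suppose $Mw(Z)>\gamma$. Exactly one point of the fibre cycle of $\pi$ is centred in $A$. There $g'/g=1+\sum\tau_i(1-\psi_i)/(\lambda-1)$ satisfies $w(g'/g-1)>2\gamma$. The other points are centred in $B$, and satisfy $w(g'-1)>2\gamma$. Hence $w(g/\Nm g'-1)>2\gamma$ and $w(f_1-1)>0$.
\end{itemize}
A valuation of the support of a divisor can be composed with the order along a component of that divisor. This gives a valuation $w$ as above at which the function is not a unit. So, at valuations having a centre on $\bar V_j$, we have $\delta(\lambda)\le3\gamma$ on all three divisors, and therefore $h\le6\gamma$. Moreover $Mv(B)\le\gamma$ on $\Div'f'$, and $Mv(Z)\le\gamma$ on $\Div f_1$. In particular these two cycles avoid $B$ and $Z$, respectively.

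Let $\Sigma$ be the boundary of a compactification of $\bar V$. We give $V$ the weight $14\delta+M'v(\Sigma)$, and the other factors the weight $14\delta$. Lemma~\ref{loj} and the inequality $a+b\le\max(2a,2b)$ show that, for large $M'$ and all $j\le n$, the correspondence $\Theta_j$ is admissible and its side $\sigma=1$ vanishes in $\cG$.

\step{4}{Gluing.}
Let $V_\bullet^\partial$ be the restriction of $V_\bullet$ to $\partial\Delta$, and let $b=d\iota_n\in C^{14}_{n-1}(\Z[\partial\Delta,14\delta])$. Apply Lemma~\ref{cech} and Theorem~\ref{small} in degrees $<n$. We find a constant $c$, depending only on $n$, and a cycle
\[
\beta=(\beta_j),\qquad\beta_j\in C^c_{n-1-j}(\Z[V_j^\partial]),
\]
of the total complex, such that the image $b'$ of $\beta_0$ is homologous to $b$. Consider
\[
\textstyle\sum_j\Theta_j\circ(\beta_j\times\iota_j\times\iota_1\times\iota_1)\in C^c_{n+1}(\cG).
\]
In its boundary, the terms coming from $\beta_j$ and $\iota_j$ cancel because $\beta$ is a cycle. Of the sides \eqref{sides}, only $\sigma=0$ is non-zero in $\cG$, since $x$ lies in $\partial\Delta$. That side does not depend on $\tau$, so it gives degenerate chains for $j>0$. Hence $z\circ\eta\circ(b'\times\iota_1)$ is a boundary.

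Now $z\circ\eta$ vanishes in $\cG$ on $\partial\Delta\times\{0,1\}$. So $z\circ\eta\circ(b\times\iota_1)$ is a boundary as well. Finally, the chain $z\circ\eta\circ(\iota_n\times\iota_1)$ shows that this cycle is homologous to $\pm z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The case $n=0$ holds because covers of $\Spec k$ have sections. Let $n\ge1$ and argue by induction. Put $h=\eps\delta$, and let $z\in\cF(\Delta^n,h)$ have zero faces. It vanishes on a cover $(U,h_U)$ coming from $\bar U\to\bar T$, and we may take $\bar T$ normal. Choose open subsets
\[
\emptyset=O_n\subset O_{n-1}\subset\dots\subset O_{-1}=\bar T
\]
such that $\bar U\to\bar T$ has a section over each reduced scheme $O_{j-1}\smallsetminus O_j$. Remove the rest of the preimage of this scheme from $\bar U\times_{\bar T}O_{j-1}$. Lemma~\ref{extend} then gives a square with $\bar X\supset O_{j-1}$.

Put $X_j=O_j\cap\Delta^n$. By descending induction on $j$, Lemma~\ref{loj} provides $M$ such that the proper weight $h_{j-1}=h+Mv(\bar X\smallsetminus O_{j-1})$ on $X_{j-1}$ satisfies
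\[
h_j\le h_{j-1}+Mv(Z),\qquad h_U\le h_{j-1}+Mv(B).
\]
Note that $h_{-1}=h$. Let $\cF_j\subset\cF$ be the sum of the images under $z$ of the $\Z[X_i,h_i]$ with $i\ge j$. Then $\cF_n=0$, the class of $z$ comes from $\cF_{-1}$, and Proposition~\ref{onesquare} applies to each $\cF_{j-1}/\cF_j$. The $(n+1)$-st power of its constant therefore kills $z$.
\end{proof}

For an abelian group $A$ put
\[
R(X,A)=\varinjlim_h\Hom(C_\bullet(X,h),A),
\]
where $h$ runs through all weights on $X$. The multiples of one proper weight are cofinal. The complex $R(-,A)$ is a presheaf on all schemes in the ordinary sense, and it has transfers on smooth schemes.

\begin{corollary}\label{MV}
Let $A$ be an injective $\Z/p^s$-module. Then $R(-,A)$ has Mayer--Vietoris sequences for open coverings by two subsets, and for elementary Nisnevich squares of smooth schemes. In particular, $R(X,A)$ computes its own Zariski hypercohomology.
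\end{corollary}

\begin{proof}
Both kinds of diagrams extend to squares. For an open covering, separate the closures of the two complements by a blow-up and take $\pi=\mathrm{id}$. For a Nisnevich square use Lemma~\ref{extend}. Let $h$ be a proper weight. Apply Lemma~\ref{excision} to the proper weights $h$, $h+v(B)$, $h+v(Z)$ and $h+v(A)+v(B)$, and then apply Theorem~\ref{small}. The last assertion follows by \cite{BG}.
\end{proof}

\section{The blow-up sequences}

Call a family of complexes of presheaves in degrees $\ge0$ \emph{negligible} if for each $n$ there is a constant $c$ such that $H_n^\eps\to H_n^{c\eps}$ is zero for all members and all $\eps\ge1$. A family of maps is an \emph{equivalence} if the cones are negligible. Negligibility is stable under extensions of bounded length. Equivalences satisfy two-out-of-three, and termwise equivalences of complexes are equivalences.

\begin{lemma}\label{frob}
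Let $\phi:\Delta^\bullet\to\Delta^\bullet$ raise the coordinates to the $p$-th power, and let $\cF$ be a presheaf. Then $\phi^*:C_\bullet^\eps(\cF)\to C_\bullet^{p\eps}(\cF)$ becomes homotopic to the transition map in $C_\bullet^{(p+1)\eps}(\cF)$. The relative Frobenius $F:X\to X^{(p)}$ satisfies $F\circ\alpha=\alpha^{(p)}\circ\phi$ for $\alpha\in\Cor(\Delta^n,X)$. In particular, it induces a quasi-isomorphism on $R(-,\F_p)$.
\end{lemma}

\begin{proof}
Use the cosimplicial homotopy $(x,t)\mapsto(1-t)x+t\phi(x)$, which has degree $p+1$. The formula is checked on geometric points. Finally, $\alpha\mapsto\alpha^{(p)}$ is an isomorphism of complexes that respects weights.
\end{proof}

We also need the correspondence from $\A^1_x\times\A^1_t$ to $\A^1_y$ given by
\begin{equation}\label{hom}
(1-t)(y-x^p)(y-1)^{p-1}+t(y-x)^p .
\end{equation}
This polynomial is monic in $y$ with constant term $-x^p$. So it is a homotopy from $F+(p-1)[1]$ to $p\cdot\mathrm{id}$ that preserves $\G_m$.

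\begin{proposition}\label{bir}
Fix $d$. The maps $\F_p[U,h]\to\F_p[Y,h]$ form an equivalence, where $Y$ runs through the smooth schemes of dimension $\le d$, $U$ through their dense open subschemes, and $h$ through all weights on $Y$.
\end{proposition}

\begin{proof}
We remove $Y\smallsetminus U$ in at most $d$ steps. So we may assume that $Z=Y\smallsetminus U$ is smooth of pure codimension $e\ge1$, and that there are \'etale maps $Y\leftarrow\Omega\to Z\times\A^e$ in which the preimages of $Z$ and $Z\times0$ coincide and map isomorphically to both. Give $Z\times\A^e$ the weight pulled back from $h|_Z$.

This yields two weights $h_1,h_2$ on $\Omega$, which agree on $Z$. On a suitable compactification, $\max(h_1,h_2)-h_i$ is given by an effective divisor $B$ that misses the closure of $Z$. Apply Lemma~\ref{excision} to these two changes of weight, with $\pi=\mathrm{id}$, and to the two \'etale maps, using Lemma~\ref{extend}. By Theorem~\ref{small} it remains to show that
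\[
\mathcal Q=\F_p[Z\times\A^e,h]/\F_p[Z\times(\A^e\smallsetminus0),h]
\]
is negligible. Take \eqref{hom} in the first coordinate of $\A^e$ and Frobenius in all other coordinates. This homotopy shows that $F:C_\bullet^\eps(\mathcal Q)\to C_\bullet^{p\eps}(\mathcal Q^{(p)})$ is null-homotopic. By Lemma~\ref{frob}, so is $C_\bullet^\eps(\mathcal Q)\to C_\bullet^{(p+1)\eps}(\mathcal Q)$.
\end{proof}

Let $\Phi$ be a regular subdivision of the fan of $\A^{n+1}\smallsetminus0$. Let $Y\to\Delta^n$ be the restriction of the corresponding toric modification to $\Delta^n\subset\A^{n+1}\smallsetminus0$. Since $\G_m\times Y$ is open in the toric variety, the orbit closures cut out smooth irreducible strata $Y_\sigma$, $\sigma\in\Phi$. Each $Y_\sigma$ maps onto a face $\Delta_\sigma$ of $\Delta^n$, and it is birational over this face to some $\Delta_\sigma\times\A^j$. We call the zero-dimensional strata \emph{vertices}. Let $U\subset Y$ be open and contain all vertices. Put $U_\sigma=U\cap Y_\sigma$, and let $\partial U$ be the preimage of $\partial\Delta^n$ in $U$.

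\begin{lemma}\label{toric}
Fix $n$ and let $\Phi$ and $U$ vary. If $U'$ is a union of strata $U_\sigma$, then $\F_p[U',\delta]$ is equivalent to the $\F_p$-chain complex of the poset of strata in $U'$. The maps
\[
\F_p[U,\delta]/\F_p[\partial U,\delta]\longrightarrow\F_p[\Delta^n,\delta]/\F_p[\partial\Delta^n,\delta]
\]
form an equivalence.
\end{lemma}

\begin{proof}
Each $U_\sigma$ contains a vertex, so it is dense in $Y_\sigma$. By Proposition~\ref{bir}, $\F_p[U_\sigma,\delta]$ is equivalent to $\F_p[\Delta_\sigma\times\A^j,\delta]$. The contraction $x\mapsto tx$ shows that this is equivalent to $\F_p$.

An integral cycle in $U'$ lies in a smallest stratum. Hence $\F_p[U',\delta]$ is resolved by the complex with terms $\bigoplus_{\sigma_0\subset\dots\subset\sigma_a}\F_p[U_{\sigma_a},\delta]$, and the first claim follows. For the second, observe that $\sigma\mapsto\Delta_\sigma$ is the carrier map of a subdivision. It therefore induces a homology isomorphism between the posets of boundary strata.
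\end{proof}

\begin{proposition}\label{blowup}
Let $X'\to X$ be proper and an isomorphism of reduced schemes outside a closed subscheme $Z$, with preimage $Z'$. Then $R(-,\F_p)$ has a Mayer--Vietoris sequence
\[
\dots\to R^{n-1}(Z')\to R^n(X)\to R^n(X')\oplus R^n(Z)\to R^n(Z')\to\cdots .
\]
\end{proposition}

\begin{proof}
A proper weight $h$ on $X$ pulls back to proper weights on the other three schemes. We have an exact sequence of presheaves
\[
0\to\F_p[Z',h]\to\F_p[X',h]\oplus\F_p[Z,h]\to\F_p[X,h]\to\cF\to0,
\]
which defines $\cF$. After rescaling, it suffices to show that a section $z\in\cF(\Delta^n,\delta)$ with zero faces dies in $H_n^c(\cF)$, where $c$ depends only on $n$.

Represent $z$ by a cycle with no component in $Z$. By (RG) there is a non-zero ideal $J$ on $\Delta^n$ whose blow-up makes the strict transform of this cycle in $\Delta^n\times X'$ finite. For each vertex of $\Delta^n$, write generators of $J$ as polynomials in the $n$ coordinates vanishing there. Cut the fan by finitely many hyperplanes and refine it regularly. In this way we find $\Phi$ such that, at every vertex of $Y$, the monomials occurring in the corresponding generators are totally ordered by divisibility.

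Each generator is then a monomial times a unit at that vertex. So $J$ is invertible on an open set $U$ containing all vertices. Over $U$ the cycle lifts to $X'$. Hence the map
\[
z:\F_p[\Delta^n,\delta]/\F_p[\partial\Delta^n,\delta]\longrightarrow\cF
\]
vanishes on $\F_p[U,\delta]$. Lemma~\ref{toric}, applied to the class of $\iota_n$, finishes the proof.
\end{proof}

\begin{proposition}\label{bound}
If $X$ is proper, then $\dim H_n^S(X,\F_p)\le\dim H^n_\et(X,\F_p)<\infty$.
\end{proposition}

\begin{proof}
Geisser \cite[\S1, \S5]{Ge1} proves that $\mathrm{CH}_0(X,n,\Z/m)\cong H^n_\et(X,\Z/m)^*$ for proper $X$ and all $m$, and that these groups are finite. We show that $H_n^S(X,\F_p)$ injects into $\mathrm{CH}_0(X,n,\F_p)$.

Let $z$ be a Suslin chain with zero faces that bounds in Bloch's complex. Then there is a Bloch cycle $w$ on $\Delta^{n+1}\times X$ whose zeroth face is $z$ and whose other faces vanish. Its fibres over the vertices are finite. So $w$ is a finite correspondence over an open $U\subset\Delta^{n+1}$ containing the vertices.

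Let $U_i$ be the faces of $U$ and put $U'=\bigcup_{i>0}U_i$. Then $w$ defines a map $\F_p[U,\delta]/\F_p[U',\delta]\to\F_p[X,0]$. Its source is negligible by Lemma~\ref{toric}, because a horn is contractible. Its restriction to $\F_p[U_0,\delta]/\F_p[\partial U_0,\delta]$ is given by $z$. By Lemma~\ref{toric} again, $z$ dies in some $H_n^c(\F_p[X,0])=H_n^S(X,\F_p)$.
\end{proof}

\section{The pairing and the case of smooth varieties}

Fix $s$, and put $\cW=W_s\cO^\perf$ and $Q=W_s(k)^*$. The ring $\D$ is noetherian, and $Q$ is a right $\D$-module.

\begin{lemma}\label{flat}
The module $Q$ is flat, and $Q\otimes_\D M=\Hom_\D(M,W_s(k))^*$ for finitely generated $M$.
\end{lemma}

\begin{proof}
Both sides of the formula are right exact and agree on $\D$. So it suffices to show that $W_s(k)$ is injective. Non-zero additive polynomials are surjective on $k$. Hence $k$ is divisible, and so injective, over the principal ideal domain $\D/p$. Both $\D$ and $W_s(k)$ are flat over $\Z/p^s$. Therefore $\Ext^1_\D(M,W_s(k))=\Ext^1_{\D/p}(M,k)=0$ if $pM=0$, and the general case follows by d\'evissage.
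\end{proof}

A Witt vector $f\in W_s(\cO(X))$ can be evaluated on zero-cycles. Its trace along $\alpha\in\Cor(\Delta^1,X)$ lies in $W_s(k[t])$. If $\alpha$ is admissible for a large weight $h$, all components of this trace have degree $<1$, so the trace is constant. Thus $f$ defines a $0$-cocycle. We obtain a $\D$-linear map of presheaves $\cW\to R(-,W_s(k))$. Taking Zariski hypercohomology and using Corollary~\ref{MV}, we get the pairing
\begin{equation}\label{pairing}
H^n(X,\cW)\longrightarrow\varinjlim_N\Hom\big(H_n^S(\bar X,ND;\Z/p^s),W_s(k)\big).
\end{equation}
Composition with characters of $W_s(k)$ gives a map of presheaves
\begin{equation}\label{comparison}
Q\otimes_\D\cW\longrightarrow R(-,\Z/p^s).
\end{equation}

For the rest of this section let $s=1$. We write $R=R(-,\F_p)$ and $L(X)=Q\otimes_\D R\Gamma(X,\cO^\perf)$. Passing to injective resolutions on the big Zariski site, we view \eqref{comparison} as a map $L\to R$ of presheaves of complexes. Let $\cK$ be its cone, with cohomology groups $\cK^n(X)$. They vanish for $n<-1$.

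By \cite[Thm.~4.1, Lemma~4.6]{BS}, the functor $R\Gamma(-,\cO^\perf)$ satisfies descent for \'etale and for proper surjective coverings, and it has Mayer--Vietoris sequences for abstract blow-ups. Hence $\cK$ has the sequences of Corollary~\ref{MV} and Proposition~\ref{blowup}. By Lemma~\ref{frob} it is invariant under Frobenius.

\begin{lemma}\label{line}
$\cK(\A^1)$ is acyclic.
\end{lemma}

\begin{proof}
Before normalization, $C_n(\A^1,N\delta)$ consists of the quotients $P/P'$ of monic polynomials $x^d+a_1x^{d-1}+\dots+a_d$ over $\cO(\Delta^n)$ with $\deg a_i\le i/N$. The $a_i$ with $i<N$ are constant. So we have a surjection onto the constant simplicial group $\Z\times\mathbb W_N$, where $\mathbb W_N=1+uk[u]/(u^N)$ and $u=1/x$.

If $P/P'$ lies in the kernel and has trivial faces, then $(P'+t(P-P'))/P'$ contracts it inside the kernel for $N/2$, with $N$ even. So the surjections form a pro-quasi-isomorphism.

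The $p$-torsion of $\{\mathbb W_N\}$ is pro-zero. The power sums of index $i$ prime to $p$ identify $\mathbb W_N/p$ with $\prod_{i<N,\,p\nmid i}k$. Thus $R^n(\A^1)=0$ for $n>0$, and $R^0(\A^1)=\F_p\oplus\bigoplus_{p\nmid i}Q$. This agrees with $L(\A^1)$ under \eqref{comparison}, since $k[x]^\perf=k\oplus\bigoplus_{p\nmid i}\D x^i$.
\end{proof}

Condition (b) below is a form of the reciprocity property of \cite{KSY}. For a monic polynomial $P$, we write $P^*$ for the pull-back along the correspondence given by its divisor.

\begin{lemma}\label{rigid}
Let $G$ be a presheaf of $\F_p$-vector spaces with transfers on smooth affine schemes, in the usual sense. Assume:
\begin{itemize}
\item[\rm(a)] The relative Frobenius induces isomorphisms on $G$.
\item[\rm(b)] For each $a\in G(T\times\A^1)$ there is $N$ such that $P^*a=P'^*a$ for all $T'\to T$ and all monic $P,P'\in\cO(T')[x]$ of the same degree $d$ with $\deg(P-P')\le d-N$.
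\item[\rm(c)] $G(\A^1)=0$.
\end{itemize}
Then $G(T)=G(T\times\A^1)=G(T\times\G_m)$ whenever $T$ is finite \'etale over an affine space.
\end{lemma}

\begin{proof}
We first show that a non-zero $a\in G(T\times\A^1)$ with $a|_{x=0}=0$ gives rise to a non-zero element that is additive in the last variable. For $g\in1+u\cO(T')[u]$ put $\varphi(g)=(x^dg(1/x))^*a$, for any $d\ge\deg g$. This takes products to sums, depends only on $g$ modulo $u^N$, and satisfies $\varphi(1-xu)=a$. Let $i$ be maximal such that $\varphi$ is not identically zero on the polynomials $g\equiv1\bmod u^i$, for varying $T'$. Then $b(y)=\varphi(1+yu^i)$ is non-zero and additive.

Next we show $G(\A^d)=0$ by induction. Let $d\ge2$ and suppose $G(\A^d)\ne0$. Applying the construction in two variables, we find a non-zero $b(x,y)\in G(\A^{d-2}\times\A^2)$ that is additive in $x$ and in $y$. By induction, $b(x,P(x))=0$ for every polynomial $P$. For additive $P$, polarization gives
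\[
b(x,P(y))+b(y,P(x))=0 .
\]
Taking $P(x)=x$, $cx$ and $x^p$, we get $b(x,cy)=b(cx,y)$ for $c\in k$, and $b(x,y^p)=b(x^p,y)$. Therefore
\[
b(cx^p,y)=b(x^p,cy)=b(x,c^py^p)=b(c^px,y^p)=b(c^{p^2}x^p,y).
\]
For $c\notin\F_{p^2}$ this gives $b(x^p,y)=0$. So Frobenius kills $b$, contradicting (a).

Now let $\pi:T\to\A^d$ be finite \'etale, and let $b(\xi,y)\in G(T\times\A^1)$ be additive in $y$. Write the idempotent of the diagonal in $T\times_{\A^d}T$ as $\sum e_i\otimes e_i'$. Let $b_i\in G(\A^{d+1})$ be the transfer of $b(\xi,e_i'(\xi)y)$ along $\pi$. Base change and additivity give
\[
b(\xi,y)=\textstyle\sum_ib_i(\pi(\xi),e_i(\xi)y)=0 .
\]
Hence $G(T\times\A^1)=G(T)$.

This also applies to $T\times\G_m$, since $x^p+1/x$ is a finite \'etale map $\G_m\to\A^1$. The homotopy \eqref{hom} now shows that Frobenius kills every element of $G(T^{(p)}\times\G_m)$ vanishing at $x=1$. By (a) such an element is zero.
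\end{proof}

\begin{proposition}\label{smooth}
On smooth schemes, $\cK$ is homotopy invariant, and $\cK(Y)\to\cK(U)$ is a quasi-isomorphism for every dense open $U\subset Y$.
\end{proposition}

\begin{proof}
On affine schemes, $\cK^{-1}$ and $\cK^0$ are the kernel and cokernel of $L^0\to R^0$, and $\cK^n=R^n$ for $n>0$. So each $\cK^n$ has transfers on smooth affine schemes. It satisfies (a) and, by Lemma~\ref{line}, also (c).

Condition (b) holds for $L^0$, because traces of polynomials of bounded degree depend on boundedly many power sums. To prove it for $R^n$, represent $a$ by a cocycle for a weight $\max(h_T,N'\delta)$. The roots of $P'+t(P-P')$ satisfy $\delta(x)\le h'+\delta(t)/N$ for some weight $h'$ on $T'$. If $N\ge2N'$, this homotopy is admissible for $\max(h'',\delta(t))$ with $h''$ large, and (b) follows.

An affine scheme that is \'etale over $\A^d$ also admits a finite \'etale map to $\A^d$ (\cite[Prop.~5.2.1]{Ac}, after \cite{Ke}). So Lemma~\ref{rigid} and Zariski descent give $\cK(T)\simeq\cK(T\times\A^1)\simeq\cK(T\times\G_m)$ for all smooth $T$. Covering $\A^e\smallsetminus0$ by the sets $x_i\ne0$, we get $\cK(T\times\A^e)\simeq\cK(T\times(\A^e\smallsetminus0))$ for $e\ge1$. Now stratify $Y\smallsetminus U$ as in the proof of Proposition~\ref{bir} and use Nisnevich excision.
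\end{proof}

\section{Proof of the main theorem}

We extend presheaves to arbitrary $k$-algebras by taking the colimit over finitely generated subalgebras.

\begin{lemma}\label{RZ}
Let $\cE$ be a presheaf of complexes on all schemes, uniformly bounded below. Assume that it satisfies Zariski descent, and that Frobenius and dense open immersions of smooth schemes induce quasi-isomorphisms. If $X$ is integral with function field $K$, then
\[
\varinjlim_{X'}\cE^n(X')\cong\cE^n(K),
\]
where $X'$ runs through the integral schemes proper and birational over $X$.
\end{lemma}

\begin{proof}
The left side is the hypercohomology of a complex of sheaves on the Riemann--Zariski space $\varprojlim X'$. Its stalk at a valuation ring $V\subset K$ is $\cE(V)$. By \cite[Thm.~1.3.2]{Te}, the perfection $V^\perf$ is a filtered union of smooth $k$-algebras; see also \cite{AD}. Hence
\[
\cE(V)\simeq\cE(V^\perf)\simeq\cE(K^\perf)\simeq\cE(K).
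\]
So the complex is constant. Constant sheaves on an irreducible space are flasque.
\end{proof}

By Proposition~\ref{smooth} the lemma applies to $\cK$. We prove Theorems~\ref{main} and~\ref{witt} in four steps.

\step{1}{$\cK(X)$ is acyclic for all $X$.}
Suppose not. Let $n$ be minimal such that $\cK^n\ne0$, and choose $X$ of minimal dimension with $\cK^n(X)\neq0$. By the blow-up sequence, a non-zero class stays non-zero on some irreducible component, and on every modification of that component. Lemma~\ref{RZ} gives $\cK^n(K)\ne0$ for its function field $K$. Apply the lemma to a proper model of $K$. We find a proper integral $X$ and a class $c\in\cK^n(X)$ that is non-zero in $\cK^n(K)$.

We claim that $c$ dies over a finite extension of $K$. This is Suslin's rigidity argument. Let $T\subset X$ be a smooth affine open, with generic point $\xi$ and a closed point $t$. The degree zero part of $H_0^S(T_{\bar K},\Z)$ is divisible \cite[Cor.~5.4]{GS}. So $[\xi]-[t]$ is, up to homotopy, $p$ times a zero-cycle over $\bar K$. This relation spreads out to a smooth affine scheme $T'$ whose function field is finite over $K$. Since $\cK^n$ is homotopy invariant, has transfers and is killed by $p$, the restriction of $c$ to $T'$ comes from $\cK^n(t)=0$. This proves the claim.

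By Lemma~\ref{RZ}, the class $c$ therefore dies on a proper surjective $Y\to X$. Let $Y_\bullet$ be the \v Cech nerve. By minimality of $n$, the group $\cK^n(Y_\bullet)$ injects into $\cK^n(Y)$, so $c$ dies in $\cK^n(Y_\bullet)$. Consider the exact sequence
\[
0\to L^n(X)\to R^n(X)\to\cK^n(X)\to L^{n+1}(X).
\]
As $L^{n+1}(X)=L^{n+1}(Y_\bullet)$, the image of $c$ in the last group vanishes. So $c$ comes from $R^n(X)$.

On the other hand, $X$ is proper, so $H^n(X,\cO^\perf)=H^n_\et(X,\F_p)\otimes k$. Hence $L^n(X)\cong H^n_\et(X,\F_p)$. By Proposition~\ref{bound} the injection $L^n(X)\to R^n(X)$ is bijective. Thus $c=0$, a contradiction.

\step{2}{Theorem~\ref{witt} holds.}
Filter both sides of \eqref{comparison} by powers of $p$. Since $Q$ is flat, each graded piece is the map \eqref{comparison} for $s=1$. By Step 1 and Corollary~\ref{MV} we obtain
\begin{equation}\label{dual}
Q\otimes_\D H^n(X,\cW)\ \xrightarrow{\ \sim\ }\ \varinjlim_NH_n^S(\bar X,ND;\Z/p^s)^*.
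\end{equation}
Finitely generated $\D$-modules are finitely presented. So \eqref{pairing} defines a map of pro-groups as in Theorem~\ref{witt}. By Lemma~\ref{flat} its dual is \eqref{dual}.

The module $H^n(X,\cW)$ is countably generated, so both pro-groups are towers. It remains to note that a tower $\{P_i\}$ of $\Z/p^s$-modules with $\varinjlim P_i^*=0$ is pro-zero. Indeed, suppose the images $I_j$ of $P_j$ in some $P_i$ are all non-zero. The decreasing chain of vector spaces $I_j[p]$ either stabilizes or drops infinitely often. In both cases some character of $P_i$ is non-zero on every $I_j$.

\step{3}{Theorem~\ref{main} holds for $m=p^s$.}
By Dieudonn\'e theory \cite[V, \S1, 4.3]{DG}, the functor $M\mapsto G_M=\underline{\Hom}_\D(M,W_s)$ is an anti-equivalence from $\D$-modules to perfect commutative unipotent affine group schemes killed by $p^s$. Theorem~\ref{witt} identifies $\HH_n(X,\Z/p^s)$ with $G_M(k)$ for $M=H^n(X,\cW)$. This gives the pro-algebraic structure.

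The group $\Z/p^s$ corresponds to $\D/\D(F-1)$. So, in the category of groups killed by $p^s$,
\[
\Hom(G_M,\Z/p^s)=M^{F=1},\qquad\Ext^1(G_M,\Z/p^s)=M/(F-1)M,
\]
and $\Ext^2(G_M,\Z/p^s)=0$. The first group is $\pi_0(G_M)^*$. The second vanishes for finite groups, so it depends only on the identity component. An extension of a connected group killed by $p^s$ by $\Z/p^s$ is again killed by $p^s$. Hence the second group is $\pi_1(G_M)^*$ by \cite[\S5]{Se1}. The Artin--Schreier--Witt sequence gives
\[
0\to H^{n-1}(X,\cW)/(F-1)\to H^n_\et(X,\Z/p^s)\to H^n(X,\cW)^{F=1}\to0,
\]
and its dual is the sequence of the theorem.

\step{4}{Theorem~\ref{main} holds for $p\nmid m$.}
Let $h$ be a proper weight and put $A_\eps=H_n^\eps(\Z/m[X,h])$. The map $\phi$ of Lemma~\ref{frob} is a universal homeomorphism of $p$-power degree. So $\phi^*:A_\eps\to A_{p\eps}$ is bijective. It maps the image $I_\eps$ of $A_\eps\to A_{(1+1/p)\eps}$ isomorphically onto $I_{p\eps}$. By Lemma~\ref{frob} it agrees on $I_\eps$ with the transition map. Thus the system $(I_{p^i})_{i\in\Z}$ is constant, and
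\[
\HH_n(X,\Z/m)=\varprojlim_{\eps\to0}A_\eps=\varinjlim_{\eps\to\infty}A_\eps=H_n^S(X,\Z/m).
\]
This group is finite and dual to $H^n_\et(X,\Z/m)$ by \cite[Cor.~7.8]{SV}; see \cite{Ge3} for positive characteristic. We regard it as a finite algebraic group, so that $\pi_1$ vanishes. The Chinese remainder theorem completes the proof. \qed

\begin{remark}
The pairing \eqref{pairing} commutes with extension of the algebraically closed base field. Hence the group of $K$-points of $\HH_n(X,\Z/p^s)$ is $\HH_n(X_K,\Z/p^s)$, naturally in the algebraically closed field $K\supset k$. In this sense the algebraic structure is determined by the cycle complexes.
\end{remark}

\section{Comparison with the tame reciprocity map}

\begin{theorem}
The map $\rec_X:H_1^S(X,\Z/m)\to\pi_1^{t,\ab}(X)/m$ of \cite{GS} is an isomorphism for all $X$ and $m$.
\end{theorem}

\begin{proof}
By \cite[Thm.~1.1]{GS} the map is surjective, and we may assume $m=p^s$. We have to show that the dual injection $\rho:H^1_t(X,\Z/m)\to H^1_S(X,\Z/m)$ is onto. If $X$ is proper, the modules $H^n(X,\cW)$ have finite length over $W(k)$, so the groups $\HH_n$ are finite. By Theorem~\ref{main}, source and target of $\rho$ then have the same order, and we are done.

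In general we use induction on the dimension. Lemma~\ref{RZ} applies to $\cE=\Hom(C_\bullet(-,0),\Z/m)$. This follows from Lemma~\ref{excision}, Theorem~\ref{small}, Lemma~\ref{frob} and Proposition~\ref{bir}, all with zero weights.

Let $c\in H^1_S(X,\Z/m)$. Apply Lemma~\ref{RZ} to the components of $X$ and to their compactifications. We find a proper $X'\to X$, an isomorphism of reduced schemes outside a closed subset $Z$ of smaller dimension, such that $c|_{X'}$ extends to a compactification of $X'$. By the proper case, $c|_{X'}$ lies in the image of $\rho$. By induction, so does $c|_Z$. The two preimages agree on $Z'=Z\times_XX'$, because $\rho$ is injective.

By \cite[Props.~5.1, 5.2, 5.5]{GS}, both theories have blow-up sequences in degrees $\le1$, compatible with $\rho$. So the two preimages glue to a class $b\in H^1_t(X,\Z/m)$, and $c-\rho(b)$ comes from $H^0_S(Z',\Z/m)$. This group equals $H^0_\et(Z',\Z/m)$ by \cite[Lemma~5.3]{GS}. Hence $c$ lies in the image of $\rho$.
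\end{proof}

\end{document}
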